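\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{De Bruijn Graphs: Counting the Maximum Independent Sets}
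\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the growth of the number of maximum independent sets in the de Bruijn graph of words of odd length $n\geq5$ over $q$ letters. The binary logarithm of this number lies between two absolute constant multiples of $q^{n-1}/n$, for every $q\geq2$. For large alphabets, both constants can be taken to be $1+O(n^{-1/2})$. Consequently, the conjecture of Cartwright, Cueto and Tobis that the exponential generating function in $q$ is rational fails for every prime $n\geq 5$; the series has zero radius of convergence. The lower bound uses a moving frame for the cyclic shift, which identifies many places at which a maximum independent set can be altered independently. The upper bounds are entropy estimates. Examples include the lengths five and three, the latter being the only odd length greater than one for which the generating function is rational.
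\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 05C69; 05A16; 68R15

\section{Introduction}

The de Bruijn graph $B(n,q)$ records the overlaps between words of length $n$ over an alphabet of $q$ letters \cite{debruijn}. An independent set in this graph is a collection of words in which no word can follow another after a shift by one place. Such sets occur in the study of comma-free codes \cite{CCT}, and their largest density is governed by constants that Trotter and Winkler introduced for sequences of random variables \cite{MN,TW}.

Most work has concerned the \emph{size} of a maximum independent set. Lichiardopol \cite{Lich} found an upper bound, showed that it is attained for $n=3,5,7$, and conjectured that it is attained for every odd prime $n$. Majer and Novaga \cite{MN} have recently added the cases $n=11,13,17$, using computer-verified certificates.

Much less is known about the \emph{number} $M(n,q)$ of maximum independent sets. Cartwright, Cueto and Tobis \cite{CCT} classified these sets for $n=3$, and deduced that
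\begin{equation}\label{egf3}
\sum_{q\geq1}M(3,q)\frac{t^q}{q!}=\frac{t+t^2}{1-2t-t^2}.
\end{equation}
They also computed $M(5,2)=44$ and $M(5,3)\geq210492$. They conjectured that, for every odd prime $n$, the exponential generating function of $M(n,q)$ is a ratio of two polynomials of degree $n-1$. This would imply that $\log M(n,q)=O(q\log q)$ for each such $n$. We know of no further results on $M(n,q)$ for odd $n\geq5$.

The current paper shows that the conjecture is false for every prime $n\geq5$, and finds the true order of growth. For all odd $n\geq5$ and all $q\geq2$,
\[
\log_2M(n,q)=\Theta\bigl(q^{n-1}/n\bigr),
\]
with absolute implied constants. Moreover, every limit point of $nq^{1-n}\log_2M(n,q)$ as $q\to\infty$ lies between $1-O(n^{-1/2})$ and $1$. We do not determine the exact constant for a fixed $n$, and we do not treat even $n$.

To count the maximum independent sets, one must first have some. We use a device due to Mykkeltveit \cite{Myk}, who solved a different problem on de Bruijn graphs by assigning a Fourier coefficient to each word and observing that its imaginary part ignores one letter. He used the lowest frequency, whereas we use the one closest to $1/2$. This supplies the independence number along the way; it has the value that Lichiardopol predicted. For the count, the important step is to normalize the coefficient into a sector of the plane, which gives a moving frame for the cyclic shift in the sense of Fels and Olver \cite{FO}. For most words, the frame selects a position whose letter can be changed without changing the frame. Each resulting family of $q$ words provides one free binary choice.

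Section~\ref{prelim} collects the facts about necklaces and colourings that are needed. We construct the frame in Section~\ref{frame} and count the free choices in Section~\ref{lower}. Section~\ref{upper} proves two upper bounds, by adapting Radhakrishnan's random-order entropy argument \cite{Rad} and the conditioning method of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. The main theorem is stated and proved in Section~\ref{main}. Binary words of length five serve as a running example, and Section~\ref{exam} compares the lengths five and three over arbitrary alphabets. Section~\ref{conc} describes what remains open.

\section{Necklaces, colourings and entropy}\label{prelim}

\subsection{Necklaces and windows}

Throughout, $n\geq3$ is odd and $\A$ is an alphabet of $q\geq2$ letters. The vertices of $B(n,q)$ are the words in $\A^n$. Two distinct words are adjacent if the last $n-1$ letters of one are the first $n-1$ letters of the other. An independent set is \emph{loopless} if it contains no constant word $a^n$. Let $M(n,q)$ be the number of independent sets of maximum size, and let $M^\circ(n,q)$ be the number of loopless independent sets of maximum size among the loopless ones.

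We index the letters of a word $c=c_0\cdots c_{n-1}$ by $\bbz_n$. The orbit of $c$ under the cyclic shift is its \emph{necklace}. The size $p$ of a necklace divides $n$, so it is odd; if $p=n$, the necklace and its words are \emph{primitive}. The \emph{windows} of $c$ are the words of length $n-1$ given by
\[
W_k(c)=c_{k+1}c_{k+2}\cdots c_{k+n-1},\qquad k\in\bbz_n.
\]
Thus $W_k$ omits the letter $c_k$, and the rotation $c_{k+1}\cdots c_{k+n}$ has prefix $W_k$ and suffix $W_{k+1}$. Rotation does not change the number of times that each letter occurs. Therefore each $W\in\A^{n-1}$ is a window of exactly $q$ necklaces, namely those of the words $aW$, $a\in\A$. For the same reason, a necklace of size $p$ has exactly $p$ distinct windows.

A necklace of size $p>1$ spans a cycle of length $p$ in $B(n,q)$. So a loopless independent set contains at most $(p-1)/2$ of its words, and this is also true when $p=1$. If equality holds, the set \emph{saturates} the necklace. Summing over all $N(n,q)$ necklaces shows that a loopless independent set has at most
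\[
\mu(n,q):=\tfrac12\bigl(q^n-N(n,q)\bigr)
\]
elements \cite{Lich,MN}.

\subsection{Colourings}

A \emph{colouring} is a map $f\colon\A^{n-1}\to\{+1,-1\}$. As in \cite{MN}, it determines the set
\[
\J(f)=\bigl\{c\in\A^n\colon\ f(c_0\cdots c_{n-2})=+1,\ f(c_1\cdots c_{n-1})=-1\bigr\}.
\]
No window is both the prefix of a word in $\J(f)$ and the suffix of one, so $\J(f)$ is a loopless independent set.

\begin{Definition}
A \emph{defect} of $f$ on a necklace of size $p$ is an index $k$, taken modulo $p$, such that $f(W_k)=f(W_{k+1})$. The colouring is \emph{tight on the necklace} if it has exactly one defect there. It is \emph{tight} if it is tight on every necklace.
\end{Definition}

If there are $d$ defects on a necklace of size $p$, the colour changes $p-d$ times around it, and half of these changes are from $+1$ to $-1$. Hence $d$ is odd, and $\J(f)$ saturates the necklace if and only if $f$ is tight on it.

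Conversely, given a loopless independent set $J$, let $f_J(W)=+1$ if $W$ is the prefix of a word in $J$, and let $f_J(W)=-1$ otherwise. By independence, $J\subset\J(f_J)$. This gives the following result.

\begin{Lemma}\label{Lem: fJ}
If a loopless independent set $J$ saturates a necklace, then $f_J$ is tight on that necklace, and $J$ and $\J(f_J)$ contain the same words from it.
\end{Lemma}

\subsection{Constant words}

The effect of the constant words was analysed by Lichiardopol \cite[Proposition~4.3]{Lich} (see also \cite{CCT}). We include his argument, in the form that is needed here.

\begin{Lemma}\label{Lem: loops}
Every independent set in $B(n,q)$ has at most $\mu(n,q)+1$ elements. If equality holds, the set contains one or two constant words, and its remaining words saturate all necklaces with at most one exception.
\end{Lemma}

\begin{proof}
Let $J$ consist of the non-constant words in the set. We claim that if the set contains both $a^n$ and $b^n$, where $a\neq b$, then $J$ fails to saturate some necklace whose letters are precisely $a$ and~$b$. Suppose otherwise, and let $f=f_J$. For $1\leq i\leq h:=(n-1)/2$ and $0\leq j\leq n-2i$, define the window
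\[
U(i,j)=a^j(ba)^{i-1}b\,a^{n-2i-j}.
\]
We show by induction on $i$ that
\begin{equation}\label{chain}
f(U(i,j))=(-1)^{j+1}.
\end{equation}
The words $a^jba^{n-1-j}$ with $j=0$ and $j=n-1$ are adjacent to $a^n$. The other $n-2$ words in their necklace form a path, so saturation forces $J$ to contain precisely those with $j$ odd. Their prefixes and suffixes give \eqref{chain} for $i=1$.

Now suppose that \eqref{chain} holds for some $i<h$. Let $c$ be the primitive word that has the letter $b$ at the positions $0,2,\dots,2i$ and the letter $a$ elsewhere. Then $W_0=U(i,1)$ has colour $+1$, and $W_{2i}=U(i,n-1-2i)$ has colour $-1$. These windows are an even number of steps apart, so the unique defect is one of $0,\dots,2i-1$. Therefore, the colours alternate from $W_{2i}$ to $W_n$. As $W_{2i+r}=U(i+1,n-1-2i-r)$ for $1\leq r\leq n-1-2i$, this proves \eqref{chain} for $i+1$.

Taking $i=h$ gives $f((ba)^h)=-1$ and $f((ab)^h)=+1$. Exchanging $a$ and $b$ gives the opposite values, and this contradiction proves the claim.

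So if the set contains $t$ constant words, at least $\binom t2$ necklaces are unsaturated, and the set has at most $\mu+t-\binom t2\leq\mu+1$ elements. Equality requires that $t\in\{1,2\}$ and $|J|=\mu+1-t\geq\mu-1$.
\end{proof}

\subsection{Entropy}

Let $H$ denote Shannon entropy, measured in bits, and let $I$ denote mutual information. We use the following standard facts (see \cite{CT}). A random variable with $m$ possible values has entropy at most $\log_2m$, with equality if it is uniform. Entropy obeys the chain rule and is not increased by conditioning. Finally, $I(X;Y)=H(X)-H(X\mid Y)$ is non-negative, and it vanishes if and only if $X$ and $Y$ are independent.

\section{A moving frame for the cyclic shift}\label{frame}

\subsection{The frame}

Choose any injective map $v\colon\A\to[-1,1]$, and let
\[
\beta=\pi/n,\qquad \zeta=-\mathrm{e}^{\ii\beta}=\exp\left(\frac{2\pi\ii}{n}\cdot\frac{n+1}{2}\right).
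\]
Note that $\zeta$ is a primitive $n^{\mathrm{th}}$ root of unity. For a window $W=w_1\cdots w_{n-1}$ and a word $c$, define
\[
z(W)=\sum_{j=1}^{n-1}v(w_j)\zeta^j,\qquad Z_k(c)=\sum_{j\in\bbz_n}v(c_{k+j})\zeta^j.
\]
The construction rests on the two identities
\begin{equation}\label{equiv}
Z_{k+1}=\zeta^{-1}Z_k,\qquad Z_k=v(c_k)+z(W_k).
\end{equation}
The first expresses equivariance. The second shows that changing the omitted letter moves $Z_k$ parallel to the real axis.

Call a word, and its necklace, \emph{regular} if $Z_0\neq0$ and \emph{singular} otherwise. A regular word is primitive, because $Z_0,\dots,Z_{n-1}$ are distinct. As a cross-section, we take the open sector of angle $2\pi/n$ that is centred on the negative real axis:
\begin{equation}\label{sector}
\K=\bigl\{Z\colon\ |\im Z|<-\tan\beta\,\re Z\bigr\}=\bigl\{Z\colon\ \im(\zeta Z)>0>\im\bigl(\zeta^{-1}Z\bigr)\bigr\}.
\end{equation}
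For each word $c$, there is at most one $k\in\bbz_n$ such that $Z_k(c)\in\K$. When it exists, this index is the \emph{moving frame} at $c$, denoted $\rho(c)$. By \eqref{equiv} and \eqref{sector},
\begin{equation}\label{norm}
\rho(c)=k\quad\Longleftrightarrow\quad\im Z_{k-1}>0>\im Z_{k+1}.
\end{equation}
The rotations of the closure of $\K$ by powers of $\zeta$ cover the plane, and its boundary rays pass through $\zeta^{\pm1}$. So $\rho(c)$ exists whenever no $Z_k(c)$ is real.

\subsection{A tight colouring}

\begin{Proposition}\label{Prop: tight}
There is a tight colouring $f_0$ such that $f_0(W)=\sgn\im z(W)$ whenever $\im z(W)\neq0$.
\end{Proposition}

\begin{proof}
By \eqref{equiv}, every window of a singular necklace has $\im z=0$. As $v$ is injective, no window belongs to two singular necklaces. So we can colour the windows of each singular necklace separately, with exactly one defect. Colour the remaining windows that have $\im z=0$ arbitrarily, and colour all others by the sign of $\im z$.

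Now let $c$ be regular, with $Z_0=|Z_0|\mathrm{e}^{\ii\varphi}$. For every integer $k$,
\[
\im z(W_k)=\im Z_k=(-1)^k|Z_0|\sin(\varphi-k\beta).
\]
Hence $g_k:=(-1)^kf_0(W_k)$ is the sign of $\sin(\varphi-k\beta)$, unless this sine is zero. As a function of the real variable $k$, the sine has simple zeros that are spaced $n$ apart. Whichever value is given to $g_k$ at such a zero, the sequence $(g_k)$ changes sign exactly once in every $n$ steps. The defects of $f_0$ are the indices at which $g_k\neq g_{k+1}$, so $f_0$ is tight on the necklace of $c$.
\end{proof}

\begin{Example}\label{Ex: run}
For the running example, let $n=5$ and $\A=\{0,1\}$, with $v(0)=-1$ and $v(1)=1$. Then
\[
\im z(W)=2(w_2-w_3)\sin(2\pi/5)+2(w_4-w_1)\sin(\pi/5).
\]
So $f_0$ is the sign of $w_2-w_3$ if this is nonzero, and the sign of $w_4-w_1$ otherwise. Only the four palindromes are left undecided; we mark them with a star. The windows of the six primitive necklaces, in cyclic order, are as follows:
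\[
\begin{array}{lllll@{\qquad\qquad}lllll}
0000^*&0001^+&0010^-&0100^+&1000^-,&1111^*&1110^-&1101^+&1011^-&0111^+,\\
0110^*&1100^+&1000^-&0001^+&0011^-,&0110^*&1101^+&1010^-&0101^+&1011^-,\\
1001^*&0011^-&0111^+&1110^-&1100^+,&1001^*&0010^-&0101^+&1010^-&0100^+.
\end{array}
\]
Each necklace has one defect, however the palindromes are coloured.
\end{Example}

\subsection{Flexible windows}

\begin{Definition}
A window $W$ is \emph{flexible} if $z(W)+1\in\K$. The set of flexible windows is denoted by $\F$.
\end{Definition}

The sector $\K$ is mapped into itself by translations in the negative real direction. Therefore, if $W_k(c)$ is flexible, then $\rho(c)=k$, whatever the omitted letter may be. This leads to the key result.

\begin{Proposition}\label{Prop: flex}
The maximum size of a loopless independent set in $B(n,q)$ is $\mu(n,q)$, and the maximum size of an independent set is $\mu(n,q)+1$. Furthermore,
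\[
M^\circ(n,q)\geq2^{|\F|},\qquad M(n,q)\geq2^{|\F|}.
\]
\end{Proposition}

\begin{proof}
Let $f$ be any of the $2^{|\F|}$ colourings that agree with $f_0$ outside $\F$. On a necklace with no flexible window, $f$ is tight because $f_0$ is. Suppose instead that $W_k(c)\in\F$. Then $k=\rho(c)$, so no other window of $c$ is flexible. From \eqref{norm},
\[
f(W_{k-1})=+1,\qquad f(W_{k+1})=-1.
\]
Exactly one of $k-1$ and $k$ is a defect, whichever colour $W_k$ has. So $f$ has the same number of defects as $f_0$ on this necklace. Thus $f$ is tight, and $\J(f)$ attains the bound $\mu(n,q)$.

If $W\in\F$ and $b\in\A$, the prefix of $bW$ has colour $+1$, as we have just seen. So $bW\in\J(f)$ if and only if $f(W)=-1$. Consequently, the $2^{|\F|}$ sets $\J(f)$ are distinct.

It remains to add a constant word. Let $a$ be the letter at which $v$ is least. The neighbours of $a^n$ are the words $ba^{n-1}$ and $a^{n-1}b$, where $b\neq a$. For $c=ba^{n-1}$, we have $Z_0=v(b)-v(a)>0$. So $Z_{-1}=\zeta Z_0$ and $Z_1=\zeta^{-1}Z_0$ lie on the boundary of $\K$, which shows that $W_{\pm1}\notin\F$. Their imaginary parts give $f(W_{-1})=-1$ and $f(W_1)=+1$. As $W_{-1}$ is the prefix of $ba^{n-1}$ and $W_1$ is the suffix of $a^{n-1}b$, neither word belongs to $\J(f)$. Therefore, $\J(f)\cup\{a^n\}$ is independent. By Lemma~\ref{Lem: loops}, it has maximum size.
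\end{proof}

\begin{Example}[Example \ref{Ex: run} cont.]
The window $1001$ is flexible, because $z(1001)=-\sqrt5$. Colouring $1001$ and $1111$ with $-1$ gives the following maximum independent set of $\mu(5,2)+1=13$ words:
\begin{gather*}
00000,\quad 00010,\quad 01000,\quad 00011,\quad 11000,\quad 01011,\quad 11010,\\
01111,\quad 11011,\quad 01110,\quad 01010,\quad 01001,\quad 11001.
\end{gather*}
Changing the colour of $1001$ replaces the last two words by $10010$ and $10011$.
\end{Example}

\section{The number of flexible windows}\label{lower}

We now specify $v$. Let $s\colon\A\to\{+1,-1\}$ take the value $+1$ on $\lceil q/2\rceil$ letters and $-1$ on the others. Let $z^s$ and $Z_k^s$ be defined as above, with $s$ in place of $v$; these satisfy \eqref{equiv}. Define
\[
\F_s=\{W\colon\ z^s(W)+1\in\K\}.
\]
As $\K$ is open and there are finitely many windows, any injective $v\colon\A\to[-1,1]$ that is sufficiently close to $s$ has $\F_s\subset\F$. From here on, $v$ is such a map. The first estimate is useful when $n$ is small.

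\begin{Lemma}\label{Lem: small}
If $n\geq5$, then $|\F|\geq\lfloor q/2\rfloor^{n-1}$.
\end{Lemma}

\begin{proof}
As $n$ is odd, $\re\zeta^j\neq0$. At least $\lfloor q/2\rfloor^{n-1}$ windows satisfy $s(w_j)=-\sgn\re\zeta^j$ for every~$j$. For these, the terms $j$ and $n-j$ of $z^s(W)$ are complex conjugates, so $z^s(W)$ is real and
\[
z^s(W)=-\sum_{j=1}^{n-1}\bigl|\re\zeta^j\bigr|\leq-\sum_{j=1}^{n-1}\bigl(\re\zeta^j\bigr)^2=1-\frac n2<-1.
\]
Hence $W\in\F_s$.
\end{proof}

For large $n$, we show that the points $Z^s_k$ are rarely close to the boundary of $\K$. This requires a small-ball estimate of the type studied by Hal\'asz \cite{Hal}. We prove it directly, by Esseen's method \cite{Ess}.

\begin{Lemma}\label{Lem: ball}
There is an absolute constant $C_0$ such that, if $c$ is uniformly distributed on $\A^n$,
\[
\PP\bigl(|\im Z_0^s(c)|\leq2\sin\beta\bigr)\leq C_0n^{-3/2}.
\]
\end{Lemma}

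\begin{proof}
We may assume that $n\geq20$. Let $a_j=\sin(j\beta)/\beta$, and let
\[
Y=\beta^{-1}\im Z^s_0=\sum_{j=1}^{n-1}(-1)^ja_js(c_j).
\]
The event in question implies that $|Y|\leq2$. The function
\[
\int_{-1}^1(1-|t|)\mathrm{e}^{\ii ty}\,\de t=\left(\frac{\sin(y/2)}{y/2}\right)^2
\]
is non-negative, and it exceeds $1/2$ when $|y|\leq2$. The signs $s(c_j)$ are independent, and their mean $\bar s$ lies in $[0,1/3]$, so
\[
\bigl|\E\,\mathrm{e}^{\ii us(c_j)}\bigr|^2=1-\bigl(1-\bar s^2\bigr)\sin^2u\leq\exp\bigl(-\tfrac89\sin^2u\bigr).
\]
Therefore, with $m=\lfloor n/3\rfloor$,
\begin{equation}\label{esseen}
\PP(|Y|\leq2)\leq4\int_0^1\exp\bigl(-\tfrac49S(t)\bigr)\,\de t,\qquad\text{where}\quad S(t)=\sum_{j=1}^m\sin^2(ta_j).
\end{equation}
As $m\beta\leq\pi/3$, we have $1/2\leq a_{j+1}-a_j\leq1$ for $0\leq j<m$.

If $0\leq t\leq1/n$, then $tj/2\leq ta_j\leq1/3$ for $j\leq m$. So $\sin(ta_j)\geq tj/4$, and $S(t)\geq t^2m^3/48$. This range contributes $O(n^{-3/2})$ to the integral in \eqref{esseen}.

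If $1/n\leq t\leq1$, let $r=\lceil1/(10t)\rceil\leq n/10+1$. For $1\leq j\leq m-r$,
\[
1/20\leq t(a_{j+r}-a_j)\leq11/10,
\]
so at least one of $ta_j$ and $ta_{j+r}$ is at a distance of at least $1/40$ from $\pi\bbz$. Summing over $j$ gives
\[
2S(t)\geq(m-r)\sin^2(1/40)\geq\tfrac{2}{15}\,n\sin^2(1/40).
\]
The contribution from this range is exponentially small in $n$.
\end{proof}

\begin{Proposition}\label{Prop: many}
For all odd $n$ and all $q\geq2$,
\[
|\F|\geq\bigl(1-C_0n^{-1/2}\bigr)\frac{q^{n-1}}{n}.
\]
\end{Proposition}

\begin{proof}
Let $c$ be uniformly distributed. All of the $Z_k^s(c)$ have the same distribution. So by Lemma~\ref{Lem: ball}, with probability at least $1-C_0n^{-1/2}$,
\begin{equation}\label{margin}
|\im Z_k^s|>2\sin\beta\qquad\text{for every }k.
\end{equation}
If \eqref{margin} holds, there is an index $k$ with $Z_k^s\in\K$, and then $\im Z^s_{k-1}>2\sin\beta$ and $\im Z^s_{k+1}<-2\sin\beta$. Now $z^s(W_k)+1=Z_k^s+u$, where $u=1-s(c_k)\in\{0,2\}$, and
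\[
\im\bigl(\zeta(Z^s_k+u)\bigr)=\im Z^s_{k-1}-u\sin\beta>0,\qquad
\im\bigl(\zeta^{-1}(Z^s_k+u)\bigr)=\im Z^s_{k+1}+u\sin\beta<0.
\]
By \eqref{sector}, $W_k\in\F_s$. Each $W_k(c)$ is uniformly distributed on $\A^{n-1}$, so the probability of \eqref{margin} is at most $n|\F_s|/q^{n-1}$.
\end{proof}

\section{Upper bounds}\label{upper}

There are $n$ ways to saturate a primitive necklace, which gives a crude bound of order $(q^n/n)\log n$ on $\log M^\circ(n,q)$. To match Proposition~\ref{Prop: many}, we must remove a factor of order $q\log n$.

Given a necklace $\nu$, let $\T_\nu$ be the set of colourings that are tight on every necklace except perhaps $\nu$. Let $T(n,q)$ be the largest of the numbers $|\T_\nu|$.

\begin{Lemma}\label{Lem: reduce}
Both $M(n,q)$ and $M^\circ(n,q)$ are at most $2^nq^{n+2}\,T(n,q)$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{Prop: flex}, a maximum loopless independent set $J$ saturates every necklace. So $f_J$ is tight and determines $J$, by Lemma~\ref{Lem: fJ}.

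Now take a maximum independent set, and let $J$ consist of its non-constant words. By Proposition~\ref{Prop: flex} and Lemma~\ref{Lem: loops}, there is a necklace $\nu$ such that $J$ saturates all of the others. The set is determined by its one or two constant words, by $\nu$, by $J\cap\nu$, and by $f_J\in\T_\nu$. There are at most $q^2$, $q^n$, $2^n$ and $T(n,q)$ choices for these, respectively.
\end{proof}

\subsection{A uniform bound}

\begin{Proposition}\label{Prop: uniform}
There is an absolute constant $C_1$ such that $\log_2T(n,q)\leq C_1q^{n-1}/n$ for all odd $n\geq5$ and all $q\geq2$.
\end{Proposition}

\begin{proof}
Fix $\nu$. Call a necklace \emph{exceptional} if it is $\nu$, or if there is a nonzero $r\in\bbz_n$ such that its words satisfy $c_{j+r}=c_j$ for all but at most two values of $j$. In the latter case, a word is determined by $r$, by two indices $j$, by the corresponding letters $c_{j+r}$, and by one letter from each orbit of $j\mapsto j+r$. There are at most $n/3$ such orbits. Hence the sum of the sizes of the exceptional necklaces is at most
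\begin{equation}\label{exc}
n+n^3q^{n/3+2}=O\bigl(q^{n-1}/n\bigr);
\end{equation}
here we have used the fact that $n^4q^{3-2n/3}\leq n^42^{3-2n/3}$ is bounded for $n\geq5$.

Every other necklace $\omega$ is primitive. Moreover, if $c\in\omega$, the $n(q-1)$ words that differ from $c$ in one letter lie in distinct necklaces. For if two of them were related by a rotation, that rotation would be nontrivial and would change at most two letters of $c$.

Let $f$ be uniformly distributed on $\T_\nu$. Independently, give the necklaces independent times that are uniformly distributed on $[0,1]$, and reveal the colours of their windows in order of time. By the chain rule, $\log_2|\T_\nu|$ is the sum over all necklaces of the entropy of the pattern of colours on that necklace, conditioned on the earlier patterns. The exceptional necklaces contribute at most \eqref{exc}.

Consider a necklace $\omega$ that is not exceptional. A window of $\omega$ is \emph{known} if it belongs to an earlier necklace. Given that $\omega$ has time $\tau$, its windows are unknown independently, each with probability $x=(1-\tau)^{q-1}$. Let $k$ be the defect of $f$ on $\omega$. Let $R$ be the number of windows in the union of the two maximal runs of unknown windows $W_k,W_{k-1},\dots$ and $W_{k+1},W_{k+2},\dots$; either run may be empty. For fixed $f$ and $\tau$, the expectation of $R$ is at most $2x/(1-x)$.

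If some window is known, the known colours show which gap between consecutive known windows contains an odd number of defects. So there are only $R+1$ possible positions for the defect, each of which determines the pattern. If no window is known, then $R=n$ and there are $2n$ possible patterns. In either case, at most $1+2R$ patterns are compatible with what has been revealed. Averaging over the times and using Jensen's inequality, the contribution of $\omega$ is at most
\begin{align*}
\int_0^1\log_2\left(1+\frac{4x}{1-x}\right)\de\tau&\leq-4\int_0^1\log_2(1-x)\,\de\tau\\
&=\frac4{\ln2}\sum_{j\geq1}\frac1{j\,(j(q-1)+1)}\leq\frac{10}{q-1}.
\end{align*}
There are at most $q^n/n$ such necklaces, so together they contribute at most $20q^{n-1}/n$.
\end{proof}

\subsection{Large alphabets}

The two windows on either side of a defect can each be recoloured without loss of tightness on that necklace, but they cannot be recoloured independently. The next lemma expresses this in terms of entropy. A \emph{tight pattern} is an element $(X_k)$ of $\{+1,-1\}^{\bbz_n}$ such that $X_k=X_{k+1}$ for exactly one $k$. Let $X_{\neq k}$ denote the list of all entries other than $X_k$.

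\begin{Lemma}\label{Lem: pattern}
For each odd $n\geq3$ and each $\varepsilon>0$, there is a constant $L$ such that every random tight pattern satisfies
\[
\sum_kH(X_k)\leq1+\varepsilon+L\sum_kI(X_k;X_{\neq k}).
\]
\end{Lemma}

\begin{proof}
First suppose that the sum on the right is zero. Then the $X_k$ are independent, so the support of the distribution is a product set. An entry can be changed without loss of tightness only if it is one of the two entries at the defect. So if two entries were non-constant, they would be $X_k$ and $X_{k+1}$, where $k$ is the defect of some pattern in the support. Changing $X_k$ moves the defect to $k-1$, after which $X_{k+1}$ cannot be changed. This is a contradiction, so at most one entry is non-constant and $\sum_kH(X_k)\leq1$.

Both sums are continuous on the simplex of all distributions of tight patterns. On the compact subset where $\sum_kH(X_k)\geq1+\varepsilon$, the sum on the right is therefore bounded below by some $\eta>0$. Take $L=n/\eta$.
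\end{proof}

\begin{Proposition}\label{Prop: sharp}
For each odd $n\geq3$,
\[
\limsup_{q\to\infty}\frac{\log_2T(n,q)}{q^{n-1}}\leq\frac1n.
\]
\end{Proposition}

\begin{proof}
Fix $\varepsilon>0$, the corresponding constant $L$, and a positive integer $\ell$. Let $f$ be uniformly distributed on $\T_\nu$. For $B\subset\A$, let $D_B$ be the list of colours of all windows that contain a letter from $B$, and define
\[
h(B)=q^{1-n}\sum_{W\in\A^{n-1}}H\bigl(f(W)\mid D_B\bigr).
\]
At most $n|B|q^{n-2}$ windows contain a letter from $B$, so
\begin{equation}\label{split}
\log_2|\T_\nu|=H(f)\leq n|B|q^{n-2}+q^{n-1}h(B).
\end{equation}
Choose letters $b_1,b_2,\dots$ independently and uniformly. Let $B_r=\{b_1,\dots,b_r\}$ and $h_r=\E\,h(B_r)$. The sequence $h_0,h_1,\dots$ is non-increasing and lies in $[0,1]$, so there is some $r<\ell$ for which $h_r-h_{r+1}\leq1/\ell$.

Given a set $B$ and a word $c$, let $X_k=f(W_k(c))$. Every window $W_j(c)$ with $j\neq k$ contains the letter $c_k$. Thus $X_{\neq k}$ is determined by $D_{B\cup\{c_k\}}$, and so
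\begin{equation}\label{pin}
I(X_k;X_{\neq k}\mid D_B)\leq H(X_k\mid D_B)-H\bigl(X_k\mid D_{B\cup\{c_k\}}\bigr).
\end{equation}
Now average over $B=B_r$ and over an independent uniform word $c$. The letter $c_k$ is uniform and independent of $W_k(c)$ and $B_r$. Therefore, the two terms on the right of \eqref{pin} have averages $h_r$ and $h_{r+1}$.

If $c$ is primitive and does not lie in $\nu$, then $(X_k)$ is a tight pattern, and Lemma~\ref{Lem: pattern} applies to its conditional distribution for each value of $D_B$. For all other words, we use the bound $\sum_kH(X_k\mid D_B)\leq n$; there are at most $nq^{n/3}+n$ of these. Averaging gives
\[
nh_r\leq1+\varepsilon+\frac{Ln}{\ell}+n^2\,\frac{q^{n/3}+1}{q^n}.
\]
Substitute this into the average of \eqref{split} over $B=B_r$. The resulting bound does not depend on $\nu$, so
\[
\limsup_{q\to\infty}\frac{\log_2T(n,q)}{q^{n-1}}\leq\frac{1+\varepsilon}{n}+\frac L\ell.
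\]
To complete the proof, let $\ell\to\infty$ and then let $\varepsilon\to0$.
\end{proof}

\section{The number of maximum independent sets}\label{main}

The bounds of the last three sections fit together as follows.

\begin{Theorem}\label{Thm: main}
There are absolute constants $\gamma,C>0$ such that, for all odd $n\geq5$ and all $q\geq2$,
\begin{equation}\label{order}
\gamma\,\frac{q^{n-1}}n\leq\log_2M(n,q)\leq C\,\frac{q^{n-1}}n.
\end{equation}
Furthermore,
\begin{equation}\label{const}
\frac1n-\frac C{n^{3/2}}\leq\liminf_{q\to\infty}\frac{\log_2M(n,q)}{q^{n-1}}\leq\limsup_{q\to\infty}\frac{\log_2M(n,q)}{q^{n-1}}\leq\frac1n.
\end{equation}
The same statements hold for $M^\circ(n,q)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{Prop: flex}, both $\log_2M$ and $\log_2M^\circ$ are at least $|\F|$. Proposition~\ref{Prop: many} gives the lower bound in \eqref{const}, and also that in \eqref{order} when $n\geq4C_0^2$. For the finitely many remaining values of $n$, Lemma~\ref{Lem: small} gives $|\F|\geq(q/3)^{n-1}$.

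By Lemma~\ref{Lem: reduce}, both logarithms are at most $\log_2T(n,q)+n+(n+2)\log_2q$. The last two terms are $O(q^{n-1}/n)$ uniformly, and they are $o(q^{n-1})$ for fixed $n$. So the upper bounds follow from Propositions~\ref{Prop: uniform} and~\ref{Prop: sharp}.
\end{proof}

\begin{Corollary}\label{Cor: CCT}
For every odd $n\geq5$, the exponential generating functions of $M(n,q)$ and $M^\circ(n,q)$ with respect to $q$ have zero radius of convergence. In particular, the conjecture of Cartwright, Cueto and Tobis holds for an odd prime $n$ if and only if $n=3$.
\end{Corollary}

\begin{proof}
By \eqref{order}, $(M(n,q)/q!)^{1/q}\geq q^{-1}2^{\gamma q^{n-2}/n}$, which tends to infinity with $q$; the same is true for $M^\circ$. A power series that represents a rational function has a positive radius of convergence. The case $n=3$ is the result \eqref{egf3} of \cite{CCT}.
\end{proof}

\section{Examples}\label{exam}

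\begin{Example}
Let $n=5$, with an arbitrary alphabet. Every window whose signs under $s$ are $(+,-,-,+)$ has $z^s=-\sqrt5$, so it is flexible. Thus the single choice that was found in the running example is repeated once for each way of filling in this sign pattern with letters:
\[
M(5,q)\geq2^{\lceil q/2\rceil^2\lfloor q/2\rfloor^2}.
\]
Together with Theorem~\ref{Thm: main}, this gives
\[
\bigl(\tfrac1{16}-o(1)\bigr)q^4\leq\log_2M(5,q)\leq\bigl(\tfrac15+o(1)\bigr)q^4\qquad\text{as }q\to\infty.
\]
\end{Example}

\begin{Example}
For $n=3$, Propositions~\ref{Prop: tight} and~\ref{Prop: flex} still apply. However,
\[
\re z(w_1w_2)=-\tfrac12\bigl(v(w_1)+v(w_2)\bigr)\geq-1,
\]
so no window is flexible, for any choice of $v$. The two visible letters are never enough to outweigh the omitted one. This agrees with \eqref{egf3}, which shows that $\log M(3,q)$ has order $q\log q$, rather than $q^2$. In particular, the restriction $n\geq5$ in Theorem~\ref{Thm: main} is necessary.
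\end{Example}

\section{Concluding remarks}\label{conc}

For odd $n\geq5$, the maximum independent sets of $B(n,q)$ are far too numerous to have a rational exponential generating function. When $n$ is large, almost every necklace has a window that determines the moving frame by itself. That window is shared by $q$ necklaces and carries one bit of information. By \eqref{const}, these bits account for almost all of the entropy if the alphabet is sufficiently large.

We have not shown that $q^{1-n}\log_2M(n,q)$ converges as $q\to\infty$, and the bounds for $n=5$ differ by a factor of $16/5$. It is also natural to ask whether $nq^{1-n}\log_2M(n,q)$ converges as $n\to\infty$ through odd values, with $q$ fixed. Proposition~\ref{Prop: many} shows that its lower limit is at least~$1$.

Our arguments depend on every necklace having odd size. For even $n$, a primitive necklace need not have a defect, and $\zeta$ is not an $n^{\mathrm{th}}$ root of unity. Counting the maximum independent sets in that case will require a different approach.

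\end{document}
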